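\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\A}{\mathbf A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\bff}{\mathbf f}
\newcommand{\bfh}{\mathbf h}
\newcommand{\one}{\mathbb I}
\newcommand{\fN}{\mathfrak N}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fd}{\mathfrak d}
\newcommand{\rmN}{\mathrm N}
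\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\epsilon}
\newcommand{\vp}{\varphi}
\newcommand{\x}{\times}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\ps}[1]{[\![#1]\!]}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}

\title[Anticyclotomic $L$-functions via Tate integrals]
{Anticyclotomic $p$-adic $L$-functions for modular forms via Tate integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of the theorem of Chida and Hsieh which constructs the square-root anticyclotomic $p$-adic $L$-function of an ordinary newform and evaluates it at every critical character. Our test vector at $p$ is the characteristic function of the unit group of a quadratic order. Its local factor in Waldspurger's formula is a product of two Tate integrals, and one computation covers split, inert and ramified primes. The hypothesis $p>k-2$ is not needed. For $p=2$ the original formula requires an extra factor, which we determine.
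\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}
This article gives a simpler proof of the main theorem of Chida and Hsieh \cite[Theorem A]{CH}. We first recall its setting. Let $f=\sum c_nq^n\in S_k(\Gamma_0(N))$ be a normalized newform of even weight $k$, let $p$ be a prime, and let $K$ be the imaginary quadratic field of discriminant $-D_K$. Write
\[N=p^{n_p}N^+N^-,\qquad p\nmid N^+N^-,\]
where the primes dividing $N^+$ split in $K$ and those dividing $N^-$ do not. Throughout, $N^-$ is square-free with an odd number of prime factors. Choose an ideal $\fN^+$, prime to its conjugate, with $\fN^+\ol{\fN^+}=N^+\cO_K$, and put $u_K=\#\cO_K^\x/2$. Let $\ep_q(f)$ be the Atkin--Lehner sign at $q$, equal to $1$ if $q\nmid N$, and put $\ep(f)=(-1)^{k/2}\prod_q\ep_q(f)$. Let $A_p$ be a root of $X^2-c_pX+p^{k-1}$ if $p\nmid N$, and let $A_p=c_p$ if $p\mid N$.

Embed $\ol\Q$ in $\C$ and in $\C_p$. This gives a prime $\lambda$ above $p$ and a completion $\cO_{f,\lambda}$ of the integer ring of the Hecke field. Let $\Gamma^-$ be the Galois group of the anticyclotomic $\Z_p$-extension of $K$, viewed as a quotient of $\A_K^\x$ by the geometric reciprocity map. A character $\wh\chi:\Gamma^-\to\C_p^\x$ is \emph{critical of weight $(m,-m)$} if $|m|<k/2$ and there is a Hecke character $\chi$ of $K$ with
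\begin{equation}\label{E:avatar}
\chi_\infty(z)=(z/\ol z)^m,\qquad \wh\chi(a)=\chi(a)(a_p/\ol a_p)^m\quad\text{for finite ideles }a.
\end{equation}
Its conductor is by definition that of $\chi$. The $p$-adic multiplier is $e_p(f,\chi)=1$ if $\chi$ is ramified at $p$, and otherwise
\[e_p(f,\chi)=\prod_{\fp\mid p}\Bigl(1-\chi(\fp)\bigl(p^{\frac{k-2}{2}}A_p^{-1}\bigr)^{\deg\fp}\Bigr).\]

\begin{thmA}\label{T:A}
Assume that $A_p$ is a $\lambda$-adic unit. There are $\Theta_\infty\in\cO_{f,\lambda}\ps{\Gamma^-}$, $\Omega_{f,N^-}\in\C^\x$ and $\gamma\in\Gamma^-$, with $\gamma=1$ if $p$ is odd, such that every critical $\wh\chi$ of weight $(m,-m)$ and conductor $p^s$ satisfies
\begin{align*}
\wh\chi(\Theta_\infty^2)={}&\Gamma(\tfrac k2+m)\Gamma(\tfrac k2-m)\cdot\frac{L(f/K,\chi,k/2)}{\Omega_{f,N^-}}\cdot e_p(f,\chi)^{2-n_p}\cdot p^sA_p^{-2s}(p^sD_K)^{k-2}\\
&\x u_K^2\sqrt{D_K}\cdot\ep_p(f)(-1)^m\prod_{q\mid(D_K,N^-)}(1-\ep_q(f))\cdot\chi(\fN^+)\cdot\wh\chi(\gamma).
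\end{align*}
If $p=2$, then $\gamma=1$ as well, unless no pair $(\Theta_\infty,\Omega_{f,N^-})$ satisfies the formula with $\gamma=1$.
\end{thmA}

\begin{remark}\leavevmode
\begin{enumerate}
\item In \cite{CH} this is stated for $p>k-2$ and without $\gamma$. That range includes $p=k=2$, where the formula without $\gamma$ can be false: it fails for $N=15$ and $K=\Q(i)$ (\S\ref{S:two}). Thus Theorem~\ref{T:A} gives the original statement for all odd $p$, and for $p=2$ whenever it is true.
\item The proof gives the period
\begin{equation}\label{E:period}
\Omega_{f,N^-}=\frac{\ep(f)D_K^{k/2-1}}{2}\cdot\frac{(4\pi)^k\|f\|}{\xi},
\end{equation}
where $\|f\|$ is the Petersson norm and $\xi$ is the self-pairing \eqref{E:xi} of the $\lambda$-adically primitive quaternionic newform. For $p>k-2$, the second fraction is, up to sign, the value recorded after the theorem in \cite{CH}. To pass to that value, multiply $\Theta_\infty$ by a square root of $\pm D_K^{k/2-1}/2$, which is integral for odd $p$. We prefer \eqref{E:period} because it needs no extension of $\cO_{f,\lambda}$.
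\end{enumerate}
\end{remark}

The functional equation of \cite{CH} is a step in the argument. Write $*$ for the involution of a group algebra induced by inversion, and $\sigma_{\fN^+}$ for the class of $\fN^+$.

\begin{thmA}\label{T:B}
We have $\Theta_\infty^*=\ep_p(f)\ep(f)\cdot(\gamma\sigma_{\fN^+})^{-1}\,\Theta_\infty$.
\end{thmA}

In weight two, $\Theta_\infty$ was constructed by Bertolini and Darmon \cite{BD}, and the underlying special value formula goes back to Gross \cite{Gross}. The action of the torus on the $p$-adic projective line was used in higher weight in \cite{BDIS}. Like Chida and Hsieh, we start from Waldspurger's formula \cite{Wal}, which leaves the local toric integrals to be evaluated. They treat a split $p$ in the Whittaker model. For a non-split $p$ they sum a matrix coefficient over Iwahori double cosets, in cases depending on $K$, $f$ and $\chi$.

Among later works, the closest to ours are those of Molina and Disegni. Molina \cite{Mol}, and in higher weight Hern\'andez and Molina \cite{HM}, build the measure from a torus-equivariant map into a principal series. Disegni \cite[\S A.3]{Dis} shows in much greater generality that the ordinary toric period is a gamma factor, with separate arguments at split and non-split primes. One can also start from explicit formulae for other test vectors \cite{CST,FMP}, as Bergunde and Gehrmann do \cite{BG}; the local work is then contained in those formulae. We use none of these local computations.

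Our method is to identify the quaternion algebra at $p$ with $\End_{\Q_p}(K_p)$ and to describe vectors in the local representation by Schwartz functions on $K_p$ itself. Let $O_n\subset K_p$ be the order of conductor $p^n$. The regularized Gross point of level $n\geq1$ becomes the function
\[\one_{O_n^\x}=\one_{O_n}-\one_{pO_{n-1}}.\]
The left side makes the norm relations evident. The right side gives integrality, and it also gives the Fourier transform. Since the invariant pairing is expressed by the Fourier transform, one change of variables factors the toric integral into two Tate integrals, whose values can then be read off. No double cosets, Gauss sums or epsilon factors occur, and the way $p$ decomposes in $K$ plays no role. The same identity evaluates the local integral at every prime not dividing $pN$, including the divisors of $D_K$.

Several ingredients are borrowed. Describing principal series by Schwartz functions is due to Godement; see \cite[\S3]{JL}, and \cite{LSZ} for its use in norm relations. The factorization is a local counterpart of Hecke's formula for toric periods of Eisenstein series (see \cite{CL}). It is also an instance of the principle that $p$-adic multipliers come from integrals over open orbits (see \cite{JLST}). The model $\End(K_p)$ appears in \cite{CST}. From \cite{CH} we take the computations at the primes dividing $N^+N^-$, and the idea of reaching characters of infinite order by a congruence. These steps are proved again below. The results of \cite{CH} on $\mu$-invariants and on non-vanishing are not considered here.

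Section~\ref{S:notation} fixes notation, and \S\ref{S:forms} defines the test vectors. Their toric periods are computed in \S\ref{S:value}, where the main point is Proposition~\ref{P:local}. Theorems~\ref{T:A} and~\ref{T:B} are proved in \S\ref{S:theta}, except for the last sentence of Theorem~\ref{T:A}, which is the subject of \S\ref{S:two}.

\section{Notation and conventions}\label{S:notation}
\subsection{}
Put $r=k/2-1$, $D=D_K$, $\cO=\cO_{f,\lambda}$ and $\ep_q=\ep_q(f)$. We identify $\C$ with $\C_p$ compatibly with the embeddings of $\ol\Q$. From now on $A_p$ is a unit. Then $A_p\in\cO^\x$. For $p\nmid N$ this is Hensel's lemma. For $p\mid N$, the condition $c_p\neq0$ forces $n_p=1$ and $c_p=\pm p^r$, so $k=2$ and $A_p=\pm1$.

We write $\one_S$ for the characteristic function of $S$, $\wh M=M\otimes\wh\Z$ for an abelian group $M$, and $\rmN$ for the norm or reduced norm. Let $\eta$ be the quadratic character of $K$. For a prime $q$, which will be clear from the context, put
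\[K_q=K\otimes\Q_q,\qquad O_n=\Z_q+q^n(\cO_K\otimes\Z_q),\qquad U_n=O_n^\x .\]
The lattice $O_n$ has index $q^n$ in $O_0$. For $n\geq1$ it is a local ring with maximal ideal $qO_{n-1}$.

\subsection{Measures}
Let $T$ be the torus $K^\x/\Q^\x$. We normalize Haar measures on $K_q$, $K_q^\x$ and $\Q_q^\x$ by giving volume one to $O_0$, $U_0$ and $\Z_q^\x$. Then
\begin{equation}\label{E:dx}
dx=(1-q^{-1})L_q(1,\eta)^{-1}\,|\rmN x|\,d^\x x\quad\text{on }K_q^\x .
\end{equation}
Give $T(\Q_q)$ the quotient measure and $T(\R)$ volume one. For the product measure $dt$, the volume of $T(\Q)\backslash T(\A)$ is $h_K/u_K$. By the class number formula this is $\sqrt D\,\Lambda(1,\eta)$. Here and below $\Lambda$ denotes a complete $L$-function and $L$ its finite part; we have $L_\infty(1,\eta)=1/\pi$.

\subsection{Characters}
Take $q=p$ in the notation above, and put
\[\kappa_n=\vol(U_n,d^\x x),\qquad \cG_n=K^\x\backslash\wh K^\x/U_n\prod_{q\neq p}(\cO_K\otimes\Z_q)^\x,\qquad \cG_\infty=\varprojlim\cG_n .\]
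The group $\wh\Q^\x$ has trivial image in $\cG_\infty$, and $\Gamma^-\simeq\Z_p$ is a quotient of $\cG_\infty$.

In \S\S\ref{S:notation}--\ref{S:theta}, $\chi$ is any Hecke character of $K$ that is trivial on $\A^\x$, is unramified outside $p$, and has $\chi_\infty(z)=(z/\ol z)^m$ with $|m|\leq r$. Its conductor is $p^s$, where $s$ is minimal with $\chi(U_s)=1$. Formula \eqref{E:avatar} defines a continuous character $\wh\chi$ of $\cG_\infty$, and every critical character of $\Gamma^-$ arises in this way.

\subsection{$L$-functions}
For $q\nmid N$ let $\al_q$ be a root of $X^2-q^{-r}c_qX+q$; its complex absolute value is $\sqrt q$. For $q\parallel N$ let $\al_q=q^{-r}c_q=-\ep_q$. At $p$ we take $\al_p=p^{-r}A_p$. For $q\nmid N^+$ put
\[e_q=\prod_{\fq\mid q}\bigl(1-\chi(\fq)\al_q^{-\deg\fq}\bigr),\qquad e_q'=\prod_{\fq\mid q}\bigl(1-\chi(\fq)(\al_q/q)^{\deg\fq}\bigr)\]
if $\chi$ is unramified at $q$, and $e_q=e'_q=1$ otherwise. Thus $e_p=e_p(f,\chi)$. Let $L_q(\chi)$ be the value at $k/2$ of the Euler factor at $q$ of the Rankin--Selberg $L$-function $L(f/K,\chi,\cdot)$. For $q\nmid N^+$ it is
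\begin{equation}\label{E:Euler}
L_q(\chi)=1/(e_qe_q')\quad\text{if }q\nmid N,\qquad L_q(\chi)=1/e_q'\quad\text{if }q\parallel N.
\end{equation}

For any $q$ put $\varrho_q=\sum_{i\geq0}c_{q^i}^2q^{-ik}$. Then $\varrho_q=(1-q^{-2})^{-1}$ if $q\parallel N$, and
\begin{equation}\label{E:rho}
(1-q^{-1})\varrho_q=\frac{L_q(1,\Ad f)}{\zeta_q(2)}=\frac{1-q^{-2}}{(1-q^{-1})(1-\al_q^{-2})(1-\al_q^2q^{-2})}\quad\text{if }q\nmid N.
\end{equation}
Let $\|f\|=\int_{\Gamma_0(N)\backslash\mathfrak H}|f|^2y^{k-2}dx\,dy$, and let $v_N=\frac\pi3N\prod_{q\mid N}(1+q^{-1})$ be the hyperbolic area of $\Gamma_0(N)\backslash\mathfrak H$. Rankin \cite{Ran} showed that $\sum c_n^2n^{-z}$ has residue $(4\pi)^k\|f\|/(\Gamma(k)v_N)$ at $z=k$. In terms of the Euler product, this says
\begin{equation}\label{E:Rankin}
\frac{L(1,\Ad f)}{\zeta(2)}\prod_{q\mid N}\frac{(1-q^{-1})\varrho_q\,\zeta_q(2)}{L_q(1,\Ad f)}=\frac{(4\pi)^k\|f\|}{\Gamma(k)\,v_N}.
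\end{equation}

\section{Lattices and modular forms on definite quaternion algebras}\label{S:forms}
\subsection{}\label{SS:algebra}
Let $B$ be the definite quaternion algebra of discriminant $N^-$, and let $G=B^\x/\Q^\x$. Write $B=K\oplus KJ$ with $Jt=\ol tJ$ and $J^2=\beta\in\Q^\x$. Then $\beta$ is a norm from $K_q$ exactly when $q\nmid N^-$. Choose $j\in\wh K^\x$ with $\rmN(j_q)=\beta$ for $q\nmid N^-$ and $j_q=1$ for $q\mid N^-$. For $q\nmid N^-$ we identify
\[B_q=\End_{\Q_q}(K_q),\]
letting $K_q$ act by multiplication and $J$ by $x\mapsto j_q\ol x$.

Let $R$ be the Eichler order of level $N/N^-$ with the following completions. If $q\mid N^-$, then $R_q$ is the maximal order. Otherwise $R_q$ consists of the endomorphisms that preserve $O_0$, and that also preserve $\ol{\fN^+}O_0$ if $q\mid N^+$, and $O_1$ if $q=p\mid N$. This does define a global order, because $R_q=O_0+O_0J$ for almost all $q$. Note that $O_0\subset R_q$ for $q\neq p$.

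\subsection{Weights}
Let $V$ be the space of homogeneous polynomial functions of degree $2r$ on the plane $K\otimes\C=K_p\otimes_{\Q_p}\C_p$. The algebra $B\otimes\C=B_p\otimes_{\Q_p}\C_p$ acts on this plane. So $G(\R)$ and $G(\Q_p)$ both act irreducibly on $V$ by
\[gv=\det(g)^r\cdot v\circ g^{-1},\]
and the two actions agree on $G(\Q)$. For a lattice $L\subset K_p$, let $V(L)$ be the set of $v\in V$ having coefficients in $\cO$ in the coordinates given by a basis of $L$.

Let $X$ and $Y$ be the linear forms extending $t\mapsto t$ and $t\mapsto\ol t$ on $K$, and put $v_m=X^{r+m}Y^{r-m}$. For $t$ in $T(\R)$ or $T(\Q_p)$ we have
\begin{equation}\label{E:vm}
tv_m=(\ol t/t)^mv_m,\qquad Jv_0=(-1)^rv_0 .
\end{equation}
An invariant symmetric pairing on $V$ is determined by $\pair{\ell_1^{2r}}{\ell_2^{2r}}=\det(\ell_1,\ell_2)^{2r}$ for linear forms $\ell_1,\ell_2$, the determinant being taken with respect to a basis of $\cO_K$. Since $\det(X,Y)^2=-D$, the binomial theorem gives
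\begin{equation}\label{E:pairing}
\pair{v_m}{v_{-m}}=(-1)^mD^r\,\frac{\Gamma(k/2+m)\Gamma(k/2-m)}{\Gamma(k-1)}.
\end{equation}
The dual pairing on $V^\vee$ is denoted in the same way.

\subsection{Modular forms}
A modular form is a smooth function $\bfh:\wh B^\x/\wh\Q^\x\to V^\vee$ such that $\bfh(bg)(bv)=\bfh(g)(v)$ for $b\in B^\x$. The group $\wh B^\x$ acts on modular forms by right translation, and $\vp_{\bfh,v}(g)=\bfh(g_f)(g_\infty v)$ is an automorphic form on $G(\A)$.

We recall what is needed from the Jacquet--Langlands correspondence, strong multiplicity one and the theory of new vectors \cite{JL,Cas,Sch}. The $\wh R^\x$-invariant modular forms with $T_q$-eigenvalue $q^{-r}c_q$ for all $q\nmid pN$ form a line $\C\bff$. The $\vp_{\bff,v}$ generate the transfer $\Pi=V\otimes\bigotimes_q\Pi_q$ of $f$, and $\bff=\otimes_q\vp_q^\circ$ is a product of new vectors. For $q\mid N^-$, the representation $\Pi_q$ is the character $g\mapsto\al_q^{\ord_q\rmN g}$.

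The function $F(g,v)=\bff(g)(g_pv)$ satisfies $F(bgu,v)=F(g,u_pv)$ for $b\in B^\x$ and $u\in\wh R^\x$. The set $B^\x\backslash\wh B^\x/\wh R^\x$ is finite, and these relations and the Hecke equations are linear over $\cO[1/p]$. So we can scale $\bff$ to be \emph{$\lambda$-adically primitive}:
\begin{equation}\label{E:primitive}
\text{the values }\bff(g)(g_pv),\text{ for }g\in\wh B^\x\text{ and }v\in V(O_0),\text{ generate }\cO.
\end{equation}
With $g$ running over $B^\x\backslash\wh B^\x/\wh R^\x$ and $w_g=\#(B^\x\cap g\wh R^\x g^{-1})/2$, put
\begin{equation}\label{E:xi}
\xi=\sum_gw_g^{-1}\pair{\bff(g)}{\bff(g)},\qquad M=\sum_gw_g^{-1}.
\end{equation}
Eichler's mass formula \cite[Chapter V, \S2]{Vig} can be written as
\begin{equation}\label{E:mass}
4\pi M=v_N\prod_{q\mid N^-}\frac{q-1}{q+1}.
\end{equation}
Let $(\ ,\ )$ be the bilinear Petersson pairing for the Tamagawa measure on $G(\Q)\backslash G(\A)$, which has volume $2$. Schur orthogonality on $G(\R)$ gives
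\begin{equation}\label{E:Schur}
(\vp_{\bff,v},\vp_{\bff,v'})=\frac{2\xi}{(k-1)M}\pair{v}{v'}.
\end{equation}
This pairing is non-degenerate on $\Pi$, hence on its $\wh R^\x$-invariants. Therefore $\xi\neq0$.

\subsection{Schwartz functions and Gross points}\label{SS:Schwartz}
Let $q\nmid N^+N^-$. Put $\al=\al_q$ and $\nu(a)=\al^{\ord_qa}$. Let $\cS_q$ be the space of Schwartz functions on $K_q$, required to vanish at $0$ if $q=p\mid N$. Let $I_q$ be the space of locally constant functions $H$ on $K_q\smallsetminus\{0\}$ with $H(ax)=\nu(a)^2H(x)$ for $a\in\Q_q^\x$. The group $B_q^\x=\Aut_{\Q_q}(K_q)$ acts on both spaces by
\[g\Phi=\nu(\det g)\cdot\Phi\circ g^{-1},\]
and there is an equivariant surjection
\[\cS_q\to I_q,\qquad \Phi^\flat(x)=\int_{\Q_q^\x}\nu(a)^2\Phi(a^{-1}x)\,d^\x a .\]
The integral converges because either $|\al|>1$ or $\Phi(0)=0$.

The map $H\mapsto(g\mapsto(gH)(1))$ identifies $I_q$ with the unramified principal series with Satake parameters $(\al/\sqrt q)^{\pm1}$. If $q\nmid N$, this is $\Pi_q$. If $q=p\mid N$, then $\nu^2=1$ and $I_q$ consists of the smooth functions on the projective line. Its quotient by the constants is the twist of the Steinberg representation by $\nu$, which is $\Pi_q$. In both cases let $[\Phi]$ be the image of $\Phi$ in $\Pi_q$. The function
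\[\Phi^\circ=\one_{O_0}\quad(q\nmid N),\qquad\Phi^\circ=\one_{O_0}-\one_{O_1}\quad(q=p\mid N)\]
is fixed by $R_q^\x$ and has nonzero image, so we may take $\vp_q^\circ=[\Phi^\circ]$.

\begin{defn}
For $\Phi\in\cS_p$ let $\bff_\Phi$ be the modular form $[\Phi]\otimes\bigotimes_{q\neq p}\vp_q^\circ$. For $n\geq0$ put
\[\Phi_n=\one_{U_n},\qquad\bff_n=\bff_{\Phi_n},\qquad\vp_n^{[m]}=\vp_{\bff_n,v_m}.\]
\end{defn}
The form $\bff_n$ is fixed by $U_n$, and splitting $U_n$ into cosets gives
\begin{equation}\label{E:norm}
\bff_n=\sum_{t\in U_n/U_{n'}}t\,\bff_{n'}\qquad(n'\geq n).
\end{equation}

\begin{remark}
Suppose $p\nmid N$, and choose $h_n\in B_p^\x$ with $h_nO_0=O_n$. For $n\geq1$ we have $\bff_n=\al_p^{-n}h_n\bff-\al_p^{-n-1}h_{n-1}\bff$. So the values of $\bff_n$ on $\wh K^\x$ are those of $\bff$ at the regularized Gross points of \cite{BD,CH}.
\end{remark}

\section{The special value formula}\label{S:value}
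\subsection{Waldspurger's formula}
For $\vp\in\Pi$ put $P(\vp,\chi)=\int_{T(\Q)\backslash T(\A)}\vp(t)\chi(t)\,dt$. For each place $v$ let $b_v$ be a nonzero invariant bilinear form on $\Pi_v$. Waldspurger's theorem \cite[Proposition 7]{Wal} (see also \cite[\S2]{CST}) states that for pure tensors $\vp_1,\dots,\vp_4\in\Pi$ with $(\vp_3,\vp_4)\neq0$,
\begin{multline*}
\frac{P(\vp_1,\chi)P(\vp_2,\chi^{-1})}{(\vp_3,\vp_4)}=\frac{\sqrt D}{2}\cdot\frac{\Lambda(2,\mathbf 1)\Lambda(f/K,\chi,k/2)}{2\Lambda(1,\Ad f)}\\
\x\prod_v\frac{L_v(1,\eta)L_v(1,\Ad f)}{\zeta_v(2)L_v(\chi)}\int_{T(\Q_v)}\frac{b_v(t\vp_{1,v},\vp_{2,v})}{b_v(\vp_{3,v},\vp_{4,v})}\chi(t)\,dt .
\end{multline*}
The factor $\sqrt D/2$ is present because the theorem is usually stated for the measure $2D^{-1/2}dt$, of total volume $2\Lambda(1,\eta)$.

We apply it to $\vp_s^{[m]}$, $\vp_s^{[-m]}$, $\vp_{\bff,v_m}$ and $\vp_{\bff,v_{-m}}$. The archimedean integral is $1$ by \eqref{E:vm}, and the archimedean $L$-factors cancel except for $L_\infty(1,\eta)=1/\pi$. Eliminating the adjoint $L$-value by \eqref{E:rho} and \eqref{E:Rankin}, we get
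\begin{equation}\label{E:Wald}
\frac{P(\vp_s^{[m]},\chi)P(\vp_s^{[-m]},\chi^{-1})}{(\vp_{\bff,v_m},\vp_{\bff,v_{-m}})}=\frac{\sqrt D\,\Gamma(k)\,v_N}{(4\pi)^{k+1}\|f\|}\,L(f/K,\chi,k/2)\prod_{q<\infty}\cP_q ,
\end{equation}
where, with $\vp_p=[\Phi_s]$ and $\vp_q=\vp_q^\circ$ for $q\neq p$,
\[\cP_q=\frac{(1-q^{-1})\varrho_qL_q(1,\eta)}{L_q(\chi)}\int_{T(\Q_q)}\frac{b_q(t\vp_q,\vp_q)}{b_q(\vp_q^\circ,\vp_q^\circ)}\chi(t)\,dt .\]

\subsection{Local toric integrals at $q\nmid N^+N^-$}
We keep the notation of \S\ref{SS:Schwartz}. Let $\psi$ be a character of $\Q_q$ with kernel $\Z_q$, and let $x\wedge y$ be the determinant on $K_q$ with respect to a basis of $O_0$. Put $\wh\Psi(x)=\int\Psi(y)\psi(x\wedge y)\,dy$. A lattice $L$ of index $q^d$ in $O_0$ has dual $q^{-d}L$, so
\begin{equation}\label{E:Fourier}
\wh\one_L=q^{-d}\,\one_{q^{-d}L}.
\end{equation}

\begin{lm}\label{L:pairing}
The formula $b_q([\Phi],[\Psi])=\int_{K_q}\Phi^\flat(x)\wh\Psi(x)\,dx$ defines an invariant bilinear form on $\Pi_q$, and $b_q(\vp_q^\circ,\vp_q^\circ)=(1-q^{-1})^2\varrho_q$.
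\end{lm}
\begin{proof}
Insert the definition of $\Phi^\flat$. The resulting integral in $(a,x)$ converges absolutely, since $|\al|<q$. It equals
\[\int_{\Q_q^\x}\nu(a)^2|a|^2\Bigl(\iint\Phi(x)\Psi(y)\,\psi\bigl(a(x\wedge y)\bigr)\,dx\,dy\Bigr)d^\x a .\]
The substitutions $a\mapsto-a$ and $a\mapsto a\det g$ show that this is symmetric and invariant. By symmetry it depends only on $\Phi^\flat$ and $\Psi^\flat$. If $q\mid N$, it vanishes when $\Phi^\flat$ is constant, because $\int\wh\Psi=\Psi(0)=0$. So it descends to $\Pi_q$.

If $q\nmid N$, then $\one_{O_0}^\flat$ equals $\al^{2i}/(1-\al^{-2})$ on $q^iO_0\smallsetminus q^{i+1}O_0$, a set of volume $q^{-2i}(1-q^{-2})$. Sum over $i\geq0$ and compare with \eqref{E:rho}. If $q\mid N$, take a basis $1,\vartheta$ of $O_0$. Then $(\Phi^\circ)^\flat$ is the characteristic function of the cone $\{x_1+x_2\vartheta:|x_1|\leq|x_2|\}$. This cone meets $O_0$ and $q^{-1}O_1$ in the same set, of volume $q/(q+1)$. By \eqref{E:Fourier} the pairing is $(1-q^{-1})q/(q+1)=(1-q^{-1})^2\varrho_q$.
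\end{proof}

\begin{prop}\label{P:local}
We have $\cP_q=1$ for $q\nmid pN$, and $\cP_p=\kappa_s^2\,(p\al_p^{-2})^s\,e_p^{2-n_p}$.
\end{prop}
\begin{proof}
Let $\omega(x)=\chi(x)\nu(\rmN x)$ for $x\in K_q^\x$, and consider the Tate integrals
\[Z(\Phi)=\int_{K_q^\x}\Phi(y)\omega(y)^{-1}d^\x y,\qquad Z'(\Phi)=\int_{K_q^\x}\Phi(x)\omega(x)|\rmN x|\,d^\x x .\]
The second converges absolutely for every Schwartz function, since $|\al|<q$. The first does so if $|\al|>1$ or if $\Phi$ is supported in $U_0$, which covers the functions we need. Merging the integrals over $T(\Q_q)$ and $\Q_q^\x$ gives
\[\int_{T(\Q_q)}b_q(t[\Phi],[\Phi])\chi(t)\,dt=\int_{K_q^\x}\int_{K_q}\omega(t)\Phi(t^{-1}x)\wh\Phi(x)\,dx\,d^\x t .\]
The substitution $t=x/y$ separates the variables, and also shows that the integral converges absolutely. By \eqref{E:dx} and Lemma~\ref{L:pairing} the constants cancel, so that
\begin{equation}\label{E:key}
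\cP_q=Z(\Phi)\,Z'(\wh\Phi)/L_q(\chi)\qquad\text{when }\vp_q=[\Phi].
\end{equation}

For $q\nmid pN$ we have $\Phi=\wh\Phi=\one_{O_0}$. Since $\chi(\fq)^{-1}=\chi(\ol\fq)$, geometric series give $Z(\Phi)=1/e_q$ and $Z'(\wh\Phi)=1/e_q'$. Hence $\cP_q=1$ by \eqref{E:Euler}.

Now let $q=p$ and $\Phi=\Phi_s$. Clearly $Z(\Phi_s)=\kappa_s$. In view of \eqref{E:Euler}, it remains to prove
\begin{equation}\label{E:claim}
Z'(\wh\Phi_s)=\kappa_s\,(p\al^{-2})^s\,e_p/e_p'.
\end{equation}
For a lattice $L$ of index $p^d$ in $O_0$, formula \eqref{E:Fourier} gives
\[Z'(\wh\one_L)=(p\al^{-2})^d\,Z'(\one_L).\]
If $s\geq1$, write $\Phi_s=\one_{O_s}-\one_{pO_{s-1}}$. The second lattice is stable under $U_{s-1}$, on which $\omega$ is non-trivial. So $Z'(\one_{pO_{s-1}})=0$ and $Z'(\one_{O_s})=Z'(\Phi_s)=\kappa_s$, and \eqref{E:claim} follows. If $s=0$, write $\Phi_0=\sum_\fd\mu(\fd)\one_\fd$, where $\fd$ runs over the products of distinct maximal ideals of $O_0$ and $\mu$ is the M\"obius function. For $\fd$ of index $p^d$ we have $Z'(\one_\fd)=\chi(\fd)(\al/p)^d/e_p'$, so $Z'(\wh\one_\fd)=\chi(\fd)\al^{-d}/e_p'$. The alternating sum is $e_p/e_p'$, as required.
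\end{proof}

\subsection{Local toric integrals at $q\mid N^+N^-$}
\begin{lm}\label{L:level}
We have $\cP_q=1$ for $q\mid N^+$. For $q\mid N^-$ we have $\cP_q=\frac{q-1}{q+1}$ if $q$ is inert, and $\cP_q=\frac{q-1}{q+1}(1-\ep_q\chi(\fq))$ if $q=\fq^2$.
\end{lm}
\begin{proof}
Let $q=\fq\ol\fq$ divide $N^+$. In the basis of idempotents of $K_q$, suitably ordered, $T$ is the diagonal torus and $R_q$ is the standard Eichler order. In the Kirillov model \cite{JL,Sch}, the torus acts by translation, the pairing is $\int W_1(a)W_2(-a)\,d^\x a$, and the new vector $W$ is supported in $\Z_q$ with value $c_{q^i}q^{-ik/2}$ on $q^i\Z_q^\x$. Thus $b_q(W,W)=\varrho_q$ and
\[\int_{T(\Q_q)}b_q(tW,W)\chi(t)\,dt=\sum_{i\geq0}W(q^i)\chi(\fq)^i\cdot\sum_{i\geq0}W(q^i)\chi(\ol\fq)^i=L_q(\chi).\]
As $L_q(1,\eta)=(1-q^{-1})^{-1}$, we get $\cP_q=1$.

Let $q\mid N^-$. The integrand of $\cP_q$ is the unramified character $\al_q^{\ord_q\rmN t}\chi(t)$. If $q$ is inert, its integral is $1$, while $L_q(\chi)=\varrho_q$ and $L_q(1,\eta)=(1+q^{-1})^{-1}$. If $q=\fq^2$, its integral is $1-\ep_q\chi(\fq)$, which is $0$ or $2$. In the latter case $L_q(\chi)=(1-q^{-1})^{-1}$ and $L_q(1,\eta)=1$. The formulae follow.
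\end{proof}

\subsection{The central value}
\begin{thm}\label{T:central}
If $\chi$ has conductor $p^s$, then
\begin{multline*}
\kappa_s^{-2}P(\vp_s^{[m]},\chi)P(\vp_s^{[-m]},\chi^{-1})=\frac{2\xi D^r\sqrt D}{(4\pi)^k\|f\|}\,(-1)^m\,\Gamma(\tfrac k2+m)\Gamma(\tfrac k2-m)\\
\x L(f/K,\chi,k/2)\cdot e_p^{2-n_p}\,(p^{k-1}A_p^{-2})^s\prod_{q\mid(D,N^-)}(1-\ep_q\chi(\fq)).
\end{multline*}
\end{thm}
\begin{proof}
Substitute Proposition~\ref{P:local}, Lemma~\ref{L:level}, \eqref{E:Schur} and \eqref{E:pairing} in \eqref{E:Wald}, and cancel the mass by \eqref{E:mass}.
\end{proof}
\begin{remark}
For $k=2$, $p\nmid N$ and $s\geq1$, this agrees with Gross's formula in the form of \cite[Theorem 1.2]{CST}, including the constant.
\end{remark}

\section{Theta elements and their interpolation}\label{S:theta}
\subsection{Integrality}
\begin{lm}\label{L:integral}
For $n\geq1$, $g\in\wh B^\x$ and $v\in V(O_n)$, we have $\bff_n(g)(g_pv)\in\cO$.
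\end{lm}
\begin{proof}
For $h\in B_p^\x$ and $v\in V(hO_0)$, the definitions of the actions on $\cS_p$ and $V$ give
\[\bff(gh)\bigl(g_ph(v\circ h)\bigr)=\nu(\det h)\det(h)^r\cdot\bff_{\Phi^\circ\circ h^{-1}}(g)(g_pv).\]
The left side lies in $\cO$ by \eqref{E:primitive}. The scalar on the right is a unit, because $\nu(p)p^r=A_p$. Hence $\bff_{\Phi^\circ\circ h^{-1}}(g)(g_pv)\in\cO$. If $p\mid N$, choose $h$ carrying $(O_0,O_1)$ to $(O_n,pO_{n-1})$, so that $\Phi^\circ\circ h^{-1}=\Phi_n$. If $p\nmid N$, take first $hO_0=O_n$ and then $hO_0=pO_{n-1}$, and subtract, using $V(O_n)\subset V(pO_{n-1})$.
\end{proof}

\subsection{Theta elements}
By \eqref{E:vm}, the function $a\mapsto\bff_n(a)(v_0)=\bff_n(a)(a_pv_0)$ on $\wh K^\x$ factors through $\cG_n$. As $v_0$ is the $r$-th power of the norm form, it lies in $V(O_n)$. So Lemma~\ref{L:integral} allows us to define
\[\theta_n=\sum_{a\in\cG_n}\bff_n(a)(v_0)\,[a]\in\cO[\cG_n]\qquad(n\geq1).\]
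For $n\geq1$ the only units of $\Z+p^n\cO_K$ are $\pm1$, so the kernel of $\cG_{n+1}\to\cG_n$ is $U_n/U_{n+1}$. By \eqref{E:norm}, the $\theta_n$ define an element $\theta\in\cO\ps{\cG_\infty}$.

\begin{prop}\label{P:evaluation}
If $\chi$ has conductor $p^s$, then $\wh\chi(\theta)=\kappa_s^{-1}P(\vp_s^{[m]},\chi)$.
\end{prop}
\begin{proof}
Let $n\geq\max\{1,s\}$, and let $a$ run over representatives of $\cG_n$ in $\wh K^\x$. By the same fact about units, the fibers of $T(\Q)\backslash T(\A)\to\cG_n$ have volume $\kappa_n$. The function $\vp_n^{[m]}\chi$ is constant on them. By \eqref{E:norm} and \eqref{E:vm},
\[\kappa_s^{-1}P(\vp_s^{[m]},\chi)=\kappa_n^{-1}P(\vp_n^{[m]},\chi)=\sum_a\chi(a)\,\bff_n(a)(v_m)=\sum_a\wh\chi(a)\,\bff_n(a)(a_pv_m).\]
On $O_n$ the linear forms $X$ and $Y$ are integral and congruent modulo $p^n$. Hence $v_m-v_0\in p^nV(O_n)\otimes_\cO\cO_{\C_p}$. By Lemma~\ref{L:integral}, the last sum is congruent modulo $p^n$ to $\sum_a\wh\chi(a)\bff_n(a)(v_0)$. This is a Riemann sum for $\wh\chi(\theta)$. Let $n\to\infty$.
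\end{proof}

\begin{prop}\label{P:functional}
We have $\theta^*=\varepsilon\cdot([j]\sigma_{\fN^+})^{-1}\theta$, where
\[\varepsilon=(-1)^r\prod_{q\mid N^+}\ep_q\prod_{q\mid N^-}(-\ep_q)^{\ord_q\beta}.\]
If $\ep_q=-1$ for all $q\mid(D,N^-)$, then $\varepsilon=\ep_p\,\ep(f)$.
\end{prop}
\begin{proof}
Let $y$ be an idele generating $\ol{\fN^+}$, with $y_q=1$ for $q\nmid N^+$. Write $J=jy^{-1}\tau$ in $\wh B^\x$. For $q\nmid N^+N^-$, the element $\tau_q$ is the conjugation of $K_q$, which fixes $\one_{O_0}$ and $\one_{U_n}$. For $q\mid N^+$, it carries $O_0$ to $\ol{\fN^+}O_0$ and the latter to $N^+O_0$. So it is an Atkin--Lehner element, and it acts on $\vp_q^\circ$ by $\ep_q$. For $q\mid N^-$, we have $\tau_q=J$, which acts by $(-\ep_q)^{\ord_q\beta}$. Therefore, by \eqref{E:vm},
\[\bff_n(\ol a)(v_0)=\bff_n(J\ol a)(Jv_0)=(-1)^r\bff_n(aJ)(v_0)=\varepsilon\,\bff_n(ajy^{-1})(v_0).\]
Since $[\ol a]=[a]^{-1}$ and $[y]^{-1}=\sigma_{\fN^+}$, this is the first assertion. For the second, note that $\ord_q\beta$ is odd at each inert $q\mid N^-$, and that $N^-$ has an odd number of prime factors. So $\varepsilon=(-1)^{r+1}\prod_{q\neq p}\ep_q$.
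\end{proof}

\subsection{Proof of Theorems \ref{T:A} and \ref{T:B}}
Let $\theta^-$ be the image of $\theta$ in $\cO\ps{\Gamma^-}$, and let $\wh\chi$ be a critical character of $\Gamma^-$. For $q=\fq^2$ dividing $N^-$, the class of $\fq$ has order at most two in $\cG_\infty$. It is therefore trivial in $\Gamma^-$, and $\chi(\fq)=1$. Apply Proposition~\ref{P:evaluation} to $\chi$ and $\chi^{-1}$, and then Theorem~\ref{T:central}. With the period \eqref{E:period}, we obtain
\begin{multline}\label{E:product}
\wh\chi(\theta\theta^*)=\Gamma(\tfrac k2+m)\Gamma(\tfrac k2-m)\,\frac{L(f/K,\chi,k/2)}{\Omega_{f,N^-}}\,e_p^{2-n_p}\,p^sA_p^{-2s}(p^sD)^{k-2}\\
\x\sqrt D\,\ep(f)(-1)^m\prod_{q\mid(D,N^-)}(1-\ep_q).
\end{multline}
If $\theta^-=0$, the right side always vanishes, and both theorems hold with $\Theta_\infty=0$ and $\gamma=1$.

Suppose $\theta^-\neq0$. The ring $\cO\ps{\Gamma^-}$ is a domain whose elements are determined by their values at characters of finite order. So \eqref{E:product} is nonzero for some $\wh\chi$, and $\ep_q=-1$ for all $q\mid(D,N^-)$. Write $[j]=\gamma\rho^2$ in $\Gamma^-$, taking $\gamma=1$ if $[j]$ is a square. This is always the case for odd $p$. Put
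\[\Theta_\infty=u_K\,\rho^{-1}\theta^-.\]
Proposition~\ref{P:functional} now gives Theorem~\ref{T:B}. Consequently
\[\Theta_\infty^2=\ep_p\,\ep(f)\cdot\gamma\sigma_{\fN^+}\cdot u_K^2\,\theta^-(\theta^-)^*,\]
and \eqref{E:product} becomes the formula of Theorem~\ref{T:A}. The last sentence of that theorem follows from Proposition~\ref{P:two}\,(1) below.\qed

\section{The case $p=2$}\label{S:two}
\begin{prop}\label{P:two}
Let $p=2$.
\begin{enumerate}
\item If $\theta^-\neq0$ and $[j]$ is not a square in $\Gamma^-$, then no $\Theta'\in\cO\ps{\Gamma^-}$ and $\Omega'\in\C^\x$ satisfy the formula of Theorem~\ref{T:A} with $\gamma=1$.
\item This happens for $K=\Q(i)$ and the newform of weight $2$ and level $15$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Our $\gamma$ is a topological generator of $\Gamma^-$, so $\cO\ps{\Gamma^-}=\cO\ps{S}$ with $\gamma=1+S$. Given such a pair, comparison at the characters of finite order yields $\Theta_\infty^2=C(1+S)\Theta'^2$ for a constant $C\neq0$. The ring $\cO\ps S[1/2]$ is integrally closed, so it contains $\Theta_\infty/\Theta'$. But this quotient is a nonzero constant times $\sum_i\binom{1/2}{i}S^i$, whose coefficients are $2$-adically unbounded. This is a contradiction.

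(2) Here $N^+=5$, $N^-=3$ and $c_2=-1$, so $f$ is ordinary at $2$. We may take $\beta=-3$ and every $j_q$ a unit. The group $\cG_\infty=\Z_2[i]^\x/\langle i\rangle\Z_2^\x$ is isomorphic, by the logarithm, to $(2+2i)\Z_2[i]/4\Z_2\simeq\Z_2$. So it equals $\Gamma^-$. Since $\rmN(j_2)=-3$ is not a square in $\Z_2^\x$, the class $[j]$ is not a square.

As $f$ spans $S_2(\Gamma_0(15))$, the functions on $B^\x\backslash\wh B^\x/\wh R^\x$ are spanned by $\bff$ and the constants. So this set has two elements, and $\bff$, being orthogonal to the constants, vanishes at neither. With $\varpi=1+i\in K_2^\x$ we have $\bff_0=\bff-\al_2^{-1}\varpi\bff$. Since $h_K=1$ and $u_K=2$, Proposition~\ref{P:evaluation} shows that the value of $\theta$ at the trivial character is $(1-\al_2^{-1})\bff(1)/2\neq0$.
\end{proof}

\end{document}
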